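\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\opm}{M}
\DeclareMathOperator{\oph}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\han}{\mathfrak{H}}
\newcommand{\ti}{{\rm t}}
\newcommand{\ort}{\operatorname{O}_n(\R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{repcor}{Corollary \ref{c:h17}}
\newtheorem*{repthm}{Theorem \ref{t:fixed}}
\theoremstyle{remark}
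\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Products of traces in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A noncommutative polynomial is trace-positive if its values in all tracial von Neumann algebras have nonnegative trace. Such polynomials are known to be limits of sums of hermitian squares and commutators of noncommutative rational functions. This paper shows that an exact representation need not exist, already in two variables, and that allowing products of traces of squares does not help. The proof counts the traces that have to be multiplied together in a certificate for $n\times n$ matrices. For positive semidefinite trace polynomials on real matrices the optimal number is shown to be $\lfloor\frac{n-1}{2}\rfloor$. In particular, the universal Procesi--Schacher conjecture fails for every $n\ge3$.
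\end{abstract}

\maketitle

\section{Introduction}

Noncommutative polynomials are linear combinations of words in variables $x_1,\dots,x_g$ and their adjoints. If the coefficients are allowed to be polynomials in the symbols $\Tr(w)$, where $w$ runs over words, one obtains trace polynomials. Both are evaluated on tuples of $n\times n$ matrices with $\Tr=\frac1n\tr$, and more generally in von Neumann algebras with a tracial state $\tau$. A noncommutative polynomial $f=f^*$ is \emph{trace-positive} if $\tau(f(X))\ge0$ for all such evaluations. Inequalities of this kind arise in invariant theory \cite{Pro,PS}, in Connes' embedding problem \cite{KS} and in quantum information theory \cite{HMV}. In this paper we settle two versions of Hilbert's 17th problem for them.

The first version is dimension-free: is every trace-positive polynomial a sum of hermitian squares and commutators of noncommutative rational functions? Klep, Scheiderer and Vol\v{c}i\v{c} \cite{KScV} proved that it is a limit of such sums, which leaves the existence of an exact identity open. The second version fixes the size $n$. Procesi and Schacher \cite{PS} proved in 1976 that a trace polynomial which is positive semidefinite on real $n\times n$ matrices is a sum of terms
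\begin{equation}\label{e:term}
\Tr(r_1^*r_1)\cdots\Tr(r_k^*r_k)\,r^*r,\qquad k\le n^2,
\end{equation}
where $r,r_i$ are rational functions in generic matrices. The universal Procesi--Schacher conjecture states that $k=0$ suffices. It is true for $n=2$ \cite{PS} and false for $n=3$ by Klep, \v{S}penko and Vol\v{c}i\v{c} \cite{KSpV}. To our knowledge, the sizes $n\ge4$ have remained open.

Both problems are governed by the number $k$. To see how it can be detected, let $s=(s_{ij})$ be a generic symmetric matrix and consider the Hankel determinant
$$\Delta=\det\begin{pmatrix}1&\Tr(s)\\ \Tr(s)&\Tr(s^2)\end{pmatrix}=\Tr\big((s-\Tr(s))^2\big).$$
For $n=2$ we have $\Delta I=(s-\Tr(s))^2$. Now let $n\ge3$, and suppose that $\Delta I$ is a sum of terms $r^\ti r$, where each $r$ is rational and equivariant under orthogonal conjugation. The $(1,1)$-entry expresses $\Delta$ as a sum of squares of entries $r_{l1}$. In a suitable monomial order the leading monomial of $\Delta$ is $s_{23}^2$, so one of the $r_{l1}$ has leading monomial $s_{23}$. But conjugation by $\diag(\ve_1,\dots,\ve_n)$ with $\ve_i=\pm1$ multiplies $r_{l1}$ by $\ve_l\ve_1$, and $s_{23}$ by $\ve_2\ve_3$. This is a contradiction. Our results develop this observation.

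\begin{repcor}
There is a trace-positive polynomial $\tilde f$ in two self-adjoint variables that is not a sum of hermitian squares and commutators in the free skew field. Moreover, $\Tr(\tilde f)$ is not a quotient of sums of products of traces of hermitian squares of rational trace expressions.
\end{repcor}

\begin{repthm}
Let $n\ge2$. Every trace polynomial that is positive semidefinite on real $n\times n$ matrices is a sum of terms \eqref{e:term} with $k=\lfloor\frac{n-1}{2}\rfloor$, and no smaller $k$ has this property.
\end{repthm}

Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} solved Hilbert's 17th problem for univariate trace polynomials. They reduce every inequality to the positivity of a tracial Hankel matrix, and then certify the traces of its exterior powers by products of traces of squares. Hankel matrices and exterior powers also appear here, where we keep track of the length of the products. After the reduction to the pivots of a Hankel matrix (Proposition \ref{p:hankel}), exterior powers bound this length from above (Proposition \ref{p:upper}), and the Hankel determinants of \cite{KPV} attain the bound (Proposition \ref{p:lower}). We then build a recursion resembling that for Hankel pivots into one trace-positive polynomial of degree $8$. On $n\times n$ matrices it requires a number of factors that grows linearly in $n$ (Theorem \ref{t:free}), so no single certificate works for all $n$.

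Exact dimension-free certificates exist for positive semidefinite noncommutative polynomials \cite{Hel} and rational functions \cite{Vol}, and for state polynomials \cite{KMVW}. For traces, two obstructions were known. Motzkin-type examples \cite{KS,KScV} show that polynomials under the trace do not suffice; this is the phenomenon that denominators are meant to repair. The failure of Connes' embedding conjecture \cite{JNVWY} yields polynomials whose trace is nonnegative on matrices but not on von Neumann algebras; see \cite{WZ} for explicit examples on contractions. Corollary \ref{c:h17} allows arbitrary denominators and assumes positivity on all tracial von Neumann algebras. Negative results in neighboring settings are given in \cite{MSZ} for tensor products of free algebras and in \cite{DS} for symmetric functions.

Several of our tools have precedents. Klep and Unger \cite{KU} disproved the analog of the Procesi--Schacher conjecture for certain non-generic algebras over rational function fields, by a square class obstruction related to the one above. For Hilbert's 17th problem in invariant theory see \cite{PSw}; the relevance of elementary abelian $2$-subgroups to inequalities between invariants was shown by Br\"ocker \cite{Bro}. Exterior powers of hermitian forms are studied in \cite{Gar}. The device of enforcing an unbounded recursion by finitely many quadratic penalties comes from Mehta, Slofstra and Zhao \cite{MSZ}.

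\section{Multivariate trace polynomials}

This section sets up the notation and relates positivity to Hankel matrices. It also provides our tool for lower bounds, Lemma \ref{l:sign}.

Let $\K\in\{\R,\C\}$, and let $\cY\subseteq\opm_n(\K)^g$ be a real subspace that is closed under simultaneous conjugation by $\ort$. An {\bf equivariant map} is a rational map $r$ from the real vector space $\cY$ to $\opm_n(\K)$ such that $r(OXO^\ti)=Or(X)O^\ti$ for $O\in\ort$. Trace polynomials with coefficients in $\K$ are examples. For $k\ge0$ let $\Omega_k(\cY)$ be the set of finite sums of functions
$$\rho^2\,\Tr(r_1^*r_1)\cdots\Tr(r_k^*r_k),$$
where the $r_i$ are equivariant maps and $\rho$ is a real $\ort$-invariant rational function. Let $Q_k(\cY)$ be the set of finite sums of maps $\omega\, r^*r$ with $\omega\in\Omega_k(\cY)$ and $r$ equivariant. These sets increase with $k$ since $\Tr(I)=1$, and we write
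$$\Omega=\bigcup_k\Omega_k,\qquad Q=\bigcup_kQ_k.$$
We omit $\cY$ when it is clear from the context, and identify a scalar function $p$ with $pI$.

\subsection{Hankel matrices and their pivots}

Let $\K=\R$ and $\cY=\opm_n(\R)^g$ with $g\ge1$. Denote by $\bF$ the field of invariant rational functions and by $\bA$ the algebra of equivariant maps. We recall their structure from \cite{Pro,PS,KSpV}. The field $\bF$ consists of the quotients of {\bf pure trace polynomials}, that is, of polynomials in the $\Tr(w)$. The algebra $\bA$ is the ring of central quotients of the algebra generated by the generic matrices $x_i$ and their transposes. It is central simple of degree $n$ over $\bF$, its reduced trace is $\tr$, and transposition is an orthogonal involution on it.

Choose words $w_1,\dots,w_{n^2}$ that form a basis of $\bA$. The {\bf Hankel matrix}
$$\han=\big(\Tr(w_i^*w_j)\big)_{i,j}$$
is the Gram matrix of the {\bf trace form} $u\mapsto\Tr(u^*u)$. The Gram--Schmidt process turns the $w_i$ into an orthogonal basis $u_i$. The {\bf pivots} $\Tr(u_i^*u_i)$ are the ratios of consecutive leading principal minors of $\han$, and $\Omega$ is the preordering of $\bF$ generated by them.

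We need the classification of involutions over a real closed field $K$; see \cite{Sch,KMRT}. If $(B,*)$ is a central simple $K$-algebra of degree $n$ with an orthogonal involution, then one of the following holds:
\begin{enumerate}
\item[(R1)] $(B,*)$ is isomorphic to $\opm_n(K)$ with transposition;
\item[(R2)] $B\cong\End(V)$, and $*$ is adjoint to an indefinite quadratic form on $V$;
\item[(R3)] $B$ is a matrix algebra over the Hamilton quaternions over $K$.
\end{enumerate}
The trace form is positive definite precisely in case (R1). In case (R3), nonsingular hermitian forms over $(B,*)$ correspond to skew-hermitian forms over the quaternions, which are classified by their rank. Hence any two of them on the same module are isometric.

The next statement is due to Procesi and Schacher \cite{PS}. We include its short proof. As in \cite{KPV}, the point is that a positive definite Hankel matrix comes from actual matrices.

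\begin{prop}\label{p:hankel}
If $c\in\bF$ is nonnegative on its domain, then $c\in\Omega$. If $a=a^*\in\bA$ is positive semidefinite on its domain, then $a\in Q$.
\end{prop}

\begin{proof}
Write $c=p/q$ with pure trace polynomials $p,q$; then $pq\ge0$ on $\opm_n(\R)^g$. Suppose $c\notin\Omega$. By Artin--Schreier theory \cite[Section 1.1]{BCR} there is an ordering of $\bF$ in which $c$ is negative and $\han$ is positive definite. Let $K$ be the corresponding real closure. Then $\bA\otimes_\bF K$ is of type (R1). Let $X\in\opm_n(K)^g$ be the image of $(x_1,\dots,x_g)$ under an isomorphism as in (R1). Since isomorphisms preserve reduced traces, $(pq)(X)=pq<0$ in $K$. This contradicts Tarski's transfer principle.

Next, choose a basis $v_1,\dots,v_{n^2}$ of $\bA$ that is orthogonal for the symmetric bilinear form $\tr(u^*av)$. The elements $c_i=\tr(v_i^*av_i)$ lie in $\Omega$ by the first part, so it suffices to verify
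\begin{equation}\label{e:diag}
na=\sum_{c_i\ne0}c_i^{-1}(av_i)(av_i)^*.
\end{equation}
At a generic real point, the matrices $c_i^{-1/2}a^{1/2}v_i$ with $c_i\neq0$ form a Hilbert--Schmidt orthonormal basis of the space of matrices with columns in the range of $a$. The sum of $vv^\ti$ over any orthonormal basis of this space is $n$ times the projection onto the range of $a$. Multiplying by $a^{1/2}$ on both sides gives \eqref{e:diag}.
\end{proof}

\subsection{Trace polynomials under sign changes}

Let $\K$ and $\cY$ be arbitrary again. Let $\Gamma$ be a group of diagonal $n\times n$ matrices with diagonal entries $\pm1$, and let $\delta_i$ be the character $D\mapsto D_{ii}$ of $\Gamma$. Every character $\chi$ of $\Gamma$ is a product of some of the $\delta_i$. The least number of factors in such a product is the {\bf length} $|\chi|$.

A {\bf $\Gamma$-family} with characters $\chi_1,\dots,\chi_m$ is a formal power series $Z$ in $b=(b_1,\dots,b_m)$ with coefficients in $\cY$ such that
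$$DZ(b)D=Z\big(\chi_1(D)b_1,\dots,\chi_m(D)b_m\big)\qquad\text{for all }D\in\Gamma.$$
Exponents of monomials are compared lexicographically. This is a well-ordering, so every nonzero power series has a least exponent.

\begin{lem}\label{l:sign}
Let $p$ be a real polynomial function on $\cY$, and let $Z$ be a $\Gamma$-family with characters $\chi_1,\dots,\chi_m$. Suppose that $p(Z(b))$ is nonzero with least exponent $(2\alpha_1,\dots,2\alpha_m)$, and set $\chi=\chi_1^{\alpha_1}\cdots\chi_m^{\alpha_m}$.
\begin{enumerate}[(a)]
\item If $p\in\Omega_k(\cY)$, then $|\chi|\le2k$.
\item If $p\in Q_k(\cY)$, then $|\chi\delta_i|\le2k+1$ for $i=1,\dots,n$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $\rho\in\R(\cY)$ has \emph{weight} $\psi$ if $\rho(DXD)=\psi(D)\rho(X)$ for $D\in\Gamma$. We claim that if $p=\sum_j\rho_j^2$, where each $\rho_j\neq0$ has some weight, then one of these weights is $\chi$.

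Choose linear coordinates $z=(z_1,\dots,z_d)$ on $\cY$ in which $\Gamma$ acts diagonally, and let $\Gamma$ act on $b_i$ through $\chi_i$. The substitution $X=Z(b)+z$ defines a $\Gamma$-equivariant homomorphism $\R[\cY]\to\R[[z,b]]$. It is injective because it reduces to a translation at $b=0$, so it extends to the fields of fractions. For a nonzero series in $(z,b)$ let its initial term be the term with the least exponent, where the exponents of $z$ are compared first. The initial term is multiplicative, so it extends to fractions, and it commutes with the action of $\Gamma$. Hence $\Gamma$ acts on the initial term of $\rho_j$ through the weight of $\rho_j$.

Bring the $\rho_j$ to a common denominator. The initial terms of the $\rho_j^2$ have positive coefficients and cannot cancel. Therefore the initial monomial of $p$ is the square of the initial monomial of some $\rho_j$. Since $p(Z(b))\ne0$, the former is $b^{2\alpha}$. So the latter is $b^\alpha$, and this $\rho_j$ has weight $\chi$. The claim is proved.

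If $r$ is equivariant, then the real and imaginary parts of $r_{li}$ have weight $\delta_l\delta_i$. Thus every element of $\Omega_k$ is a sum of squares of functions whose weights have length at most $2k$, which gives (a). For (b), take the $(i,i)$-entry of a representation of $pI$ and use $(r^*r)_{ii}=\sum_l|r_{li}|^2$. The claim yields $\chi=\psi\delta_l\delta_i$ for some $l$ and some $\psi$ with $|\psi|\le2k$.
\end{proof}

We first apply the lemma to the univariate Hankel matrices of \cite{KPV}. Let $s=\frac12(x_1+x_1^*)$ and
$$\Delta_j=\det\big(\Tr(s^{\mu+\nu})\big)_{\mu,\nu=0}^{2j-1}.$$
This is a Gram determinant, so it is nonnegative on matrices of every size.

\begin{prop}\label{p:lower}
Let $\cY=\opm_n(\K)^g$ and $j\ge1$. If $2j\le n$, then $\Delta_j\notin\Omega_{j-1}$. If $2j<n$, then $\Delta_j\notin Q_{j-1}$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of all diagonal sign matrices, and let
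$$S(b)=\begin{pmatrix}1&b_1\\b_1&1\end{pmatrix}\oplus\begin{pmatrix}2&b_2\\b_2&2\end{pmatrix}\oplus\cdots\oplus\begin{pmatrix}j&b_j\\b_j&j\end{pmatrix}\oplus I_{n-2j}.$$
Then $Z=(S,0,\dots,0)$ is a $\Gamma$-family with characters $\chi_i=\delta_{2i-1}\delta_{2i}$. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $S(b)$ are $i\pm b_i$ for $i\le j$, and $1$ with multiplicity $n-2j$. By the Cauchy--Binet formula,
$$n^{2j}\Delta_j(Z(b))=\sum_{|J|=2j}\ \prod_{\mu<\nu\text{ in }J}(\lambda_\mu-\lambda_\nu)^2.$$
A nonzero summand involves $2j$ distinct eigenvalues. If they include $1-b_1$, $1$ and $1+b_1$, then it is divisible by $b_1^6$. Otherwise exactly two of them have constant term $i$, for each $i\le j$, and the summand is $b_1^2\cdots b_j^2$ times a polynomial with positive constant term. Summands of the second kind exist, so the least exponent is $(2,\dots,2)$.

Therefore $\chi=\delta_1\cdots\delta_{2j}$. The characters $\delta_i$ are independent, so $|\chi|=2j$, and $|\chi\delta_n|=2j+1$ if $2j<n$. Now apply Lemma \ref{l:sign}.
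\end{proof}

\section{Certificates with few traces}

In this section we determine the optimal number of traces for matrices of fixed size (Theorem \ref{t:fixed}). We then construct one polynomial for which this number is unbounded in the size (Theorem \ref{t:free}), and deduce that the dimension-free problem has a negative answer (Corollary \ref{c:h17}).

\subsection{Matrices of fixed size}

The upper bound does not depend on the algebra being generic. Let $B$ be a central simple algebra of degree $n$ over a formally real field $F$, with an orthogonal involution $*$ and reduced trace $\tr=n\Tr$. Define $\Omega_k\subseteq F$ and $Q_k\subseteq B$ as before, with $\rho\in F$ and $r,r_i\in B$.

We use the hermitian version of Pfister's local-global principle, in the form proved by Lewis and Unger \cite{LU}: \emph{if a nonsingular hermitian form over $(B,*)$ becomes hyperbolic over every real closure of $F$, then an orthogonal sum of finitely many copies of it is hyperbolic.}

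\begin{prop}\label{p:upper}
For every such $(B,*)$ we have $Q=Q_{\lfloor(n-1)/2\rfloor}$ and $\Omega=\Omega_{\lfloor n/2\rfloor}$.
\end{prop}

\begin{proof}
Let $\kappa=\lfloor\frac{n-1}2\rfloor$, so that $2\kappa+1$ is the largest odd number not exceeding $n$. Consider
$$N=\bigoplus_{j=0}^\kappa B^{\otimes j}\otimes B,$$
with tensor products over $F$, as a right $B$-module through the last factor. Equip $N$ with the hermitian form for which the summands are orthogonal and
$$\langle u_1\otimes\cdots\otimes u_j\otimes r,\ v_1\otimes\cdots\otimes v_j\otimes r'\rangle=\tr(u_1^*v_1)\cdots\tr(u_j^*v_j)\,r^*r'.$$
Expanding the first $j$ factors in an orthogonal basis of the trace form shows that
\begin{equation}\label{e:values}
\langle\xi,\xi\rangle\in Q_\kappa\qquad\text{for all }\xi\in N.
\end{equation}

We now single out a submodule of $N$. Let $L\supseteq F$ be a field such that $B\otimes L\cong\End(V)$, with $*$ adjoint to a symmetric bilinear form $q$ on $V$. The map $v\otimes w\mapsto q(w,\cdot)v$ identifies $V\otimes V$ with $\End(V)$, and $q\otimes q$ with the form $\tr(u^*v)$. Consequently
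$$N\otimes L=\Hom\Big(V,\ \bigoplus_{j=0}^\kappa V^{\otimes(2j+1)}\Big),\qquad\langle\xi,\zeta\rangle=\xi^\dagger\zeta,$$
where $\dagger$ is the adjoint with respect to $q$ and its tensor powers. Viewing exterior powers as spaces of alternating tensors, let
$$W=\bigoplus_{j=0}^\kappa\Lambda^{2j+1}V,\qquad M_L=\Hom(V,W)\subseteq N\otimes L.$$
If $q=\langle q_1,\dots,q_n\rangle$ is diagonal, then the form on $W$ is diagonal with entries
\begin{equation}\label{e:entries}
|J|!\prod_{i\in J}q_i,\qquad J\subseteq\{1,\dots,n\},\ |J|\text{ odd}.
\end{equation}
In particular, the form on $M_L$ is nonsingular.

Two choices of $(V,q)$ and of the isomorphism differ by a similitude $\gamma$. On the $j$th summand it induces a scalar multiple of $\xi\mapsto\gamma^{\otimes(2j+1)}\xi\gamma^{-1}$, which preserves alternating tensors. So the submodule $M_L$ does not depend on these choices. For an algebraic closure $L$ of $F$ it is therefore Galois-stable, and descends to a $B$-submodule $M\subseteq N$. Let $h$ be the restriction of $\langle\cdot,\cdot\rangle$ to $M$. Then $h$ is nonsingular, and $M$ contains the summand $B$ with $j=0$.

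Let $t=\tr(u^*u)\neq0$ for some $u\in B$. We claim that $h$ and $th$ are isometric over every real closure $K$ of $F$. In case (R1), $t$ is positive and hence a square in $K$. In case (R3), any two nonsingular forms on $M\otimes K$ are isometric. In case (R2) we may take $q_i=\pm1$, with both signs occurring. By \eqref{e:entries} the signature of $W$ is
$$\frac12\Big(\prod_{i=1}^n(1+q_i)-\prod_{i=1}^n(1-q_i)\Big)=0.$$
Hence some linear automorphism of $W$ multiplies its form by $t$. Composing the elements of $M\otimes K=\Hom(V,W)$ with it gives the desired isometry.

Thus $h\perp(-th)$ is hyperbolic over every real closure. By the local-global principle and Witt cancellation, there is $l\ge1$ such that the orthogonal sum of $l$ copies of $h$ is isometric to that of $l$ copies of $th$. Therefore the set $\Sigma$ of all finite sums of values $h(\xi,\xi)$ satisfies $t\Sigma=\Sigma$. This holds for every $t$ as above, and $\Sigma$ contains $Q_0$, so $Q\subseteq\Sigma$. Finally, $\Sigma\subseteq Q_\kappa$ by \eqref{e:values}.

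It remains to treat $\Omega$. If $n$ is even, applying $\Tr$ to $\Omega\subseteq Q_\kappa$ gives $\Omega\subseteq\Omega_{\kappa+1}=\Omega_{n/2}$. If $n$ is odd, then $B$ is split because its index is a power of $2$ dividing $n$ \cite[Section 2]{KMRT}. So $*$ is adjoint to some $\langle q_1,\dots,q_n\rangle$ over $F$, and $\Omega_1$ consists of the sums of elements $\rho^2q_iq_j$. Up to a square, any product of the $q_iq_j$ equals $\prod_{i\in J}q_i$ for a set $J$ of even size $|J|\le n-1$. Such a product lies in $\Omega_{(n-1)/2}$.
\end{proof}

\begin{thm}\label{t:fixed}
Let $n\ge2$, $g\ge1$ and $\cY=\opm_n(\R)^g$.
\begin{enumerate}[(a)]
\item An element $a=a^*\in\bA$ is positive semidefinite on its domain if and only if $a\in Q_{\lfloor(n-1)/2\rfloor}$.
\item An element $c\in\bF$ is nonnegative on its domain if and only if $c\in\Omega_{\lfloor n/2\rfloor}$.
\end{enumerate}
Neither index can be lowered, even for pure trace polynomials in $x_1+x_1^*$. In particular, the universal Procesi--Schacher conjecture fails for every $n\ge3$.
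\end{thm}

\begin{proof}
Elements of $Q$ and $\Omega$ are positive semidefinite on a dense set, and hence on their domains. The converses follow from Propositions \ref{p:hankel} and \ref{p:upper}. Proposition \ref{p:lower} shows that the indices are optimal: take $j=\lfloor\frac{n-1}2\rfloor$ for (a) if $n\ge3$, and $j=\lfloor\frac n2\rfloor$ for (b).
\end{proof}

\begin{rem}
The counterexamples can be made free of traces. Since $\bA$ is a ring of central quotients, there is a nonzero $z\in\bF$ such that $z^2\Delta_1$ is given by a noncommutative polynomial $p=p^*$. It is positive semidefinite on $\opm_n(\R)^g$. If $n\ge3$ and $q$ is a noncommutative polynomial that is invertible in $\bA$, then $q^*pq$ is not a sum of hermitian squares modulo the identities of $n\times n$ matrices, since otherwise $\Delta_1\in Q_0$.
\end{rem}

\begin{rem}
Proposition \ref{p:lower} covers complex matrices. Its proof also covers quaternionic matrices, if one uses the real part of the trace and the four real components of each entry in Lemma \ref{l:sign}. So the unitary and symplectic analogs of the conjecture fail for $n\times n$ complex and quaternionic matrices with $n\ge3$. The matching upper bound is proved here only for orthogonal involutions.
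\end{rem}

\subsection{Matrices of all sizes}

The polynomials $\Delta_j$ require more and more factors, but their degrees grow, and they already contain products of traces. We now remove both features. Recall that the Hankel pivots of the spectral measure of a Jacobi matrix with off-diagonal entries $b_1,b_2,\dots$ satisfy $t_i=b_i^2t_{i-1}$. We use the damped recursion
\begin{equation}\label{e:rec}
t_0=1,\qquad t_i=\frac{b_i^2}{1+2b_i^2}\,t_{i-1}.
\end{equation}
Any number of its steps can be expressed by one operator equation, and the damping prevents errors in that equation from accumulating.

In the variables $x_1,x_2,x_3$ and their adjoints let
\begin{gather*}
A=x_1^*x_1,\qquad P=x_2^*x_2-1,\qquad \widetilde P=x_2x_2^*-1,\qquad E=\tfrac12(x_3+x_3^*),\\
R=(\widetilde P-E^2)(1+2A)-PA,\qquad C=PA-AP,\qquad G=E^2-E.
\end{gather*}
Define the self-adjoint polynomial of degree $8$
\begin{equation}\label{e:f}
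f=EP^3E+16R^*R+16C^*C+G^2.
\end{equation}

\begin{thm}\label{t:free}
The polynomial $f$ is trace-positive. If $\Tr(f)\in\Omega_k(\opm_n(\K)^3)$, then $2k\ge\lfloor\frac{n-1}2\rfloor$.
\end{thm}

\begin{proof}
Evaluate all the above polynomials at a triple in a von Neumann algebra with a tracial state $\tau$, and write $\|T\|=\tau(T^*T)^{1/2}$. For a self-adjoint $H$ let $H=H_+-H_-$ be its decomposition into positive and negative parts. If $H'\succeq0$, then
$$\|H_-\|^2=-\tau(HH_-)\le\tau\big((H'-H)H_-\big)\le\|H-H'\|\,\|H_-\|,$$
and so
\begin{equation}\label{e:dist}
\|H_-\|\le\|H-H'\|.
\end{equation}
The operators $x_2^*x_2$ and $x_2x_2^*$ have the same moments, so $\eta:=\|P_-\|=\|\widetilde P_-\|$.

Let $U=(1+2A)^{-1}$, $B=(AU)^{1/2}$ and $T=PB-BP$. Then $0\preceq U\preceq1$ and $B^2=\frac12(1-U)\preceq\frac12$. Furthermore,
$$TB+BT=PB^2-B^2P=UCU.$$
Since $\tau(BT^*BT)\ge0$, we obtain $\|TB\|\le\|TB+BT\|\le\|C\|$. The definition of $R$ gives $\widetilde P=E^2+PB^2+RU$, and $PB^2=BPB+TB$. Hence
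$$\widetilde P=\big(E^2+BP_+B\big)-BP_-B+TB+RU.$$
The bracket is positive semidefinite, so \eqref{e:dist} yields $\eta\le\frac12\eta+\|C\|+\|R\|$. Therefore
\begin{equation}\label{e:eta}
\eta^2\le8\|R\|^2+8\|C\|^2.
\end{equation}
Next, $0\preceq P_-\preceq1$ because $P\succeq-1$. Also $E^2\preceq1+2G$, since the difference is $(E-1)^2$. Thus
$$-\tau(EP^3E)\le\tau(P_-^3E^2)\le\tau(P_-^3)+2\tau(P_-^3G)\le\eta^2+2\eta\|G\|\le2\eta^2+\|G\|^2.$$
Together with \eqref{e:eta} this gives $\tau(f)\ge0$.

For the second statement let $m=\lfloor\frac{n-1}2\rfloor$; we may assume $m\ge1$. Label the standard basis of $\K^n$ as $v_0,\dots,v_m,w_1,\dots,w_{n-m-1}$, and note that $n-m-1\ge m$. Let $t_0,\dots,t_m\in\R[[b_1^2,\dots,b_m^2]]$ be given by \eqref{e:rec}. The square roots $\sqrt{1+t_i}$ lie in the same ring. Define $Z=(Z_1,Z_2,Z_3)$ as follows:
\begin{enumerate}[(1)]
\item $Z_1v_{i-1}=b_iw_i$ for $1\le i\le m$, and $Z_1$ annihilates the other basis vectors;
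\item $Z_2v_i=\sqrt{1+t_i}\,v_{i-1}$ for $0\le i\le m$, where $v_{-1}=v_m$, and $Z_2w_i=w_i$ for all $i$;
\item $Z_3$ is the orthogonal projection onto the span of $v_m$.
\end{enumerate}
At $Z$, the matrices $A,P,\widetilde P,E$ are diagonal, with the following entries:
$$\begin{array}{c|cccc}
&A&P&\widetilde P&E\\ \hline
v_{i-1}\ (1\le i\le m)&b_i^2&t_{i-1}&t_i&0\\
v_m&0&t_m&1&1\\
w_i&0&0&0&0
\end{array}$$
Hence $C=G=0$, and $R=0$ by \eqref{e:rec}. It follows that
\begin{equation}\label{e:value}
\tr f(Z(b))=t_m^3=\prod_{i=1}^m\frac{b_i^6}{(1+2b_i^2)^3},
\end{equation}
which has least exponent $(6,\dots,6)$.

Let $\Gamma\cong\{\pm1\}^m$ be the group of sign changes of $w_1,\dots,w_m$, and let $\chi_i$ be the sign on $w_i$. Then $Z$ is a $\Gamma$-family with characters $\chi_1,\dots,\chi_m$. These are independent, and every $\delta_l$ is trivial or one of them. So $\chi=\chi_1^3\cdots\chi_m^3=\chi_1\cdots\chi_m$ has length $m$, and Lemma \ref{l:sign}(a) gives $m\le2k$.
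\end{proof}

By Theorem \ref{t:fixed}(b), $\Tr(f)$ does have a certificate with $\lfloor\frac n2\rfloor$ factors on real $n\times n$ matrices, for each $n$. So the growth in Theorem \ref{t:free} has the largest possible order.

\subsection{Two self-adjoint variables}

Let $y_1,y_2$ be self-adjoint variables, and let $\oph_N$ be the real space of hermitian $N\times N$ matrices. A {\bf rational trace expression} is built from $y_1,y_2$ and complex scalars by sums, products, adjoints, inverses and $\Tr$. We require that it is defined at some pair $Y$ of hermitian matrices. It is then also defined at $I_l\otimes Y$, so it gives an equivariant map on $\oph_N^2$ whenever the size of $Y$ divides $N$.

The free skew field on $y_1,y_2$ consists of the classes of such expressions without $\Tr$, two expressions being identified if they agree wherever both are defined; see \cite{Vol}. Nothing is lost by restricting to hermitian pairs, as they are Zariski dense in $\opm_N(\C)^2$.

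\begin{cor}\label{c:h17}
There is a trace-positive $\tilde f\in\R\langle y_1,y_2\rangle$ with the following properties.
\begin{enumerate}[(a)]
\item There are no sums $p,q$ of products of elements $\Tr(r^*r)$, with $r$ rational trace expressions, such that $q$ is not identically zero and $q\Tr(\tilde f)=p$ wherever both sides are defined.
\item $\tilde f$ is not a sum of hermitian squares and commutators in the free skew field.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal F$ be the real free $*$-algebra on $x_1,x_2,x_3$, and define a unital $*$-homomorphism $\theta:\R\langle y_1,y_2\rangle\to\opm_4(\mathcal F)$ by
$$\theta(y_1)=\diag(1,2,3,4),\qquad
\theta(y_2)=\begin{pmatrix}0&1&x_1&x_3\\1&0&1&x_2\\x_1^*&1&0&1\\x_3^*&x_2^*&1&0\end{pmatrix}.$$
The diagonal matrix units $e_{ii}$ are polynomials in $\theta(y_1)$, and $e_{i,i+1}=e_{ii}\theta(y_2)e_{i+1,i+1}$. So the image of $\theta$ contains all matrix units, and hence also the $x_iI_4$. Choose $\tilde x_i$ with $\theta(\tilde x_i)=x_iI_4$ and let $\tilde f=f(\tilde x_1,\tilde x_2,\tilde x_3)$. Then $\tilde f$ is trace-positive by Theorem \ref{t:free}, and $\theta(\tilde f)=fI_4$.

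Let $n,m,Z,\Gamma$ be as in the proof of Theorem \ref{t:free}. Substituting $Z$ into $(\theta(y_1),\theta(y_2))$ gives a family $\widetilde Z$ in $\oph_{4n}^2$ for the group $\{I_4\otimes D\colon D\in\Gamma\}$. It has the same characters as $Z$, and lengths of characters are unchanged. Moreover, $\tr\tilde f(\widetilde Z(b))$ is four times \eqref{e:value}. By Lemma \ref{l:sign}(a),
\begin{equation}\label{e:two}
\Tr(\tilde f)\in\Omega_k(\oph_{4n}^2)\quad\Longrightarrow\quad2k\ge\lfloor\tfrac{n-1}2\rfloor.
\end{equation}

(a) Suppose that such $p,q$ exist, and let $l$ bound the number of factors in their products. For each of the finitely many expressions involved choose a point of its domain, and choose a point where $q\ne0$. If $n$ is divisible by the sizes of all these points, then $p,q\in\Omega_l(\oph_{4n}^2)$ and $q$ is a nonzero rational function on $\oph_{4n}^2$. Hence $\Tr(\tilde f)=q^{-2}pq\in\Omega_{2l}(\oph_{4n}^2)$. For large $n$ this contradicts \eqref{e:two}.

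(b) Applying $\Tr$ to such a representation removes the commutators, and contradicts (a) with $q=1$.
\end{proof}

\begin{rem}
The number of variables in Corollary \ref{c:h17} is optimal. A trace-positive polynomial in one self-adjoint variable is nonnegative on $\R$ and therefore a sum of squares, and positive univariate trace polynomials have dimension-free certificates by \cite{KPV}. Even there, the length of the products is not bounded independently of the polynomial. Indeed, let $q\Delta_j=p$, where $p$ and $q\ne0$ are sums of products of squares and at most $l$ traces of squares. Then $\Tr(q)\Delta_j=\Tr(p)$, so $\Delta_j\in\Omega_{2l+2}$ for large $n$. Proposition \ref{p:lower} gives $2l+2\ge j$.
\end{rem}

\end{document}
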